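\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bPi}{\overline{\Pi}{}}
\newcommand{\TV}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\title{A short proof of the stability of overshoots\\ of Markov additive processes}
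\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"oring and Trottner showed that overshoots of a Markov additive process (MAP)
with finitely many phases converge in total variation, and that they converge
and mix at exponential or polynomial speed under moment conditions on the jumps.
We give a short direct proof. Subtracting a small multiple of a shifted
stationary law from the law of the stopped process gives a defective renewal
inequality for the distance to equilibrium, from which convergence and rates
follow. No ergodic theorem for Markov processes, renewal theorem, coupling or
Wiener--Hopf factorization is used. The proof needs weaker assumptions and
improves the polynomial mixing rate. An example shows that the explicit
exponents in two of their exponential bounds do not hold in general.
\end{abstract}

\section{Introduction}

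\subsection{Background and aims}
A Markov additive process $(\xi,J)$ consists of a finite Markov chain $J$, the
modulator, and a real process $\xi$, the ordinator, which moves like a L\'evy
process whose characteristics depend on the current phase of $J$. With
$T_t=\inf\{s\ge 0:\xi_s>t\}$, the overshoot over the level $t$ and the phase at
passage form the pair
\[
Z_t=(\cO_t,\cJ_t)=(\xi_{T_t}-t,\,J_{T_t}).
\]
Weak convergence of $Z_t$ as $t\to\infty$ was proved for subordinators in
\cite{BHS} and for MAPs in \cite{DDK}, where it governs how real self-similar
Markov processes enter from the origin. D\"oring and Trottner \cite{DT}
strengthened this to total variation convergence, with rates and $\beta$-mixing
bounds. These results have been applied to data-driven control in \cite{CST}.

The proof in \cite{DT} computes the resolvent of the Markov process $Z$ by a
compound Poisson approximation. It then verifies the Feller property, Harris
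recurrence, irreducibility of skeletons and drift conditions, and applies the
ergodic theorems of the Meyn--Tweedie theory. The hypotheses obtained in this
way concern the ascending ladder height MAP $(H^+,J^+)$. To express them through
$(\xi,J)$, Vigon's \'equations amicales \cite{Vigon} are extended to MAPs by
inverting the Wiener--Hopf factorization in a space of distributions.

The closest relatives of these results are the rate theorems for spread-out
renewal processes. They are usually proved by coupling, see
\cite{Ney,Lindvall}, \cite[Chapter VII]{Asmussen} and, for Markov renewal
processes, \cite{Alsmeyer}. The version of this proof given in \cite{Hernandez}
obtains a uniform minorization from Blackwell's theorem, repeats coupling
attempts, and estimates moments of the coupling time. The explicit bounds of
\cite{BCF} combine a coupling with a Lyapunov function. Elementary proofs of
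Harris' theorem \cite{HM,CM} avoid the coupling, but they too need a uniform
minorization and a Lyapunov function.

Our aim is to replace all of this by one inequality. Let $\rho$ be the
stationary law of $Z$, and let $D(t)$ be the largest total variation distance
between $\rho$ and the law of $Z_t$ when $\xi_0=0$. For $|f|\le1$ put
$h(x,j)=\E^{x,j}[f(Z_t)]-\rho(f)$. If $\mu$ is the law of the MAP started in
$(0,i)$ and stopped no later than $T_t$, then $h(0,i)=\mu(h)$. If $\tilde\rho$ is
a mixture of shifts of $\rho$ by at most $t$, then $\tilde\rho(h)=0$. Hence, for
every $\varepsilon$,
\[
|h(0,i)|=|(\mu-\varepsilon\tilde\rho)(h)|
\le\int D(t-x)\,|\mu-\varepsilon\tilde\rho|(\dd x,\dd j).
\]
If $\tilde\rho\ll\mu$ and $\varepsilon>0$ is small, then
$|\mu-\varepsilon\tilde\rho|$ has mass less than one. So $D$ satisfies a
defective renewal inequality, and its decay can be read off.

The subtraction resembles Doeblin's minorization. The difference is that the
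remainder may be signed, so absolute continuity suffices and no uniform lower
bound is needed. We are not aware of an earlier proof along these lines. The
supporting ideas are classical. Comparison with the stationary delay underlies
the coupling proofs cited above. The convolution argument in
Lemma~\ref{lem:halfline} is the standard one for spread-out laws
\cite{Stone}, \cite[VII.1]{Asmussen}. Submultiplicative weights come from the
Banach algebra approach to renewal theory \cite{Rogozin}, and
Lemma~\ref{lem:green} rests on the duality lemma for random walks
\cite[XII.2]{Feller}. The formula for $\rho$ is due to \cite{BHS,DDK,DT}.

\subsection{Outline and main result}
Section~\ref{sec:map} fixes the setting. Section~\ref{sec:stab} proves the
stability results under moment conditions on $(H^+,J^+)$, and
Section~\ref{sec:moments} derives these conditions from the jumps of $(\xi,J)$.
Together they give the following theorem.

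\begin{theorem*}
Let $(\xi,J)$ be an upward regular MAP with irreducible modulator and
$\limsup_{s\to\infty}\xi_s=\infty$, whose ascending ladder height MAP has finite
mean. Suppose that $(\xi,J)$ or $(H^+,J^+)$ is spread out. This holds if some
phase has a Gaussian part or a positive ladder drift, or if some jump measure of
either MAP is not singular.
\begin{enumerate}[label=(\roman*)]
\item From every starting point, $Z_t$ converges in total variation to the
unique stationary distribution $\rho$, which is the normalization of
\eqref{eq:chi}.
\item If the upward jumps of $\xi$, or those of $H^+$, have an exponential
moment of order $\lambda>0$, then the convergence is exponentially fast, even in
the norm weighted by $e^{\lambda x}$, and $Z$ is exponentially $\beta$-mixing for
every initial law with that exponential moment.
\item If the jumps of $H^+$ have a moment of order $\lambda>1$, then the distance
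to $\rho$ is $O(t^{1-\lambda})$. So is the $\beta$-mixing coefficient for every
initial law with a moment of order $\lambda-1$, including $\rho$. The condition
on $H^+$ holds if the upward jumps of $\xi$ have a moment of order $\lambda$ and
$\xi_s\to\infty$ a.s., or if they have a moment of order $\lambda+1$.
\end{enumerate}
\end{theorem*}

The precise statements are Theorems~\ref{thm:erg}, \ref{thm:rates} and
\ref{thm:mix} and Corollary~\ref{cor:moments}. They contain the main theorem in
the introduction of \cite{DT}. They also contain its detailed form
\cite[Theorems 3.18, 3.21 and 3.23]{DT}, with one exception. Theorems 3.21(i) and
3.23(i) there additionally assert exponential rates arbitrarily close to
$\lambda$. We prove the exponential bounds with some rate $\kappa>0$, and
Section~\ref{sec:example} shows that the additional assertion is false. All
references to \cite{DT} are to the arXiv version.

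In three respects the theorem goes further than \cite{DT}. The smoothness
assumption is necessary as well as sufficient. The polynomial mixing rate is
$t^{1-\lambda}$ for $\lambda>1$ instead of $t^{2-\lambda}$ for $\lambda>2$.
Finally, the moment criterion for polynomial rates covers oscillating MAPs.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $\R_+=[0,\infty)$, $\cX=\R_+\times[n]$ and
$x^+=x\vee0$. Functions on $\R$ are also regarded as functions on $\R\times[n]$.
For a signed measure $\nu$ with variation $|\nu|$ we put $\nu(f)=\int f\,\dd\nu$,
$\lVert\nu\rVert_V=|\nu|(V)=\sup_{|f|\le V}|\nu(f)|$ and
$\TV{\nu}=\lVert\nu\rVert_1$. The tail of a measure $\nu$ on $\R$ is
$\overline\nu(y)=\nu((y,\infty))$. Singularity refers to Lebesgue measure
$\Leb$, and $\ee$ is a standard exponential time independent of everything else.

\section{Markov additive processes and their ladder heights}\label{sec:map}
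Let $(\xi,J)$ be an unkilled MAP on $\R\times[n]$ with c\`adl\`ag paths and laws
$\PP^{x,i}$, see \cite[Chapter XI]{Asmussen}. The chain $J$ has rate matrix
$(q_{i,j})$. In phase $i$ the ordinator moves as a L\'evy process $\xi^{(i)}$
with Gaussian coefficient $b_i$ and L\'evy measure $\Pi_{i,i}$. A switch from $i$
to $j\ne i$ adds a jump with law $F_{i,j}$, and we put
$\Pi_{i,j}=q_{i,j}F_{i,j}$. The L\'evy pieces and the added jumps are drawn
independently of each other and of $J$. The family $(\Pi_{i,j})$ is the L\'evy
system. We abbreviate $\Pi_{i,\bullet}=\sum_j\Pi_{i,j}$ and
$\Pi=\sum_i\Pi_{i,\bullet}$. Throughout we assume the following.
\begin{enumerate}[label=(A\arabic*),start=0]
\item\label{A0} The MAP is upward regular: $\PP^{0,i}(T_0=0)=1$ for all $i$.
\item\label{A1} $\limsup_{s\to\infty}\xi_s=\infty$ almost surely, for every
starting point.
\item\label{A2} $J$ is irreducible.
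\end{enumerate}

We define $Z_t\in\cX$ for all $t\in\R$ and all starting points, so that
$Z_t=(\xi_0-t,J_0)$ if $\xi_0\ge t$. Spatial homogeneity gives
\begin{equation}\label{eq:shift}
\PP^{x,i}(Z_t\in\cdot)=\PP^{0,i}(Z_{t-x}\in\cdot),\qquad x,t\in\R.
\end{equation}
Put $P_sf(z)=\E^z[f(Z_s)]$ for $z\in\cX$ and $s\ge0$. Since $T_t\le T_{t+s}$, the
strong Markov property at $T_t$ and \eqref{eq:shift} show that $Z$ is a Markov
process with semigroup $(P_s)$. For $y>0$, the event $\{\cO_1>y\}$ means that a
jump at a time $s\le T_1$ lands above $1+y$. The compensation formula therefore
gives
\begin{equation}\label{eq:comp}
\PP^{0,i}(\cO_1>y)=\E^{0,i}\Big[\int_0^{T_1}\bPi_{J_s,\bullet}(1+y-\xi_s)\,\dd s\Big].
\end{equation}

From fluctuation theory we need only the existence of the ladder height process,
see \cite[Appendix]{DDK} or \cite[Section 2]{DTW}. Let
$\overline\xi_s=\sup_{u\le s}\xi_u$ and let $L$ be the local time at the
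supremum. Under \ref{A0} it is continuous and grows exactly on the closure of
$\{s:\xi_s=\overline\xi_s\}$. With $L^{-1}$ its right-continuous inverse,
$(H^+,J^+)=(\xi,J)\circ L^{-1}$ is a MAP with nondecreasing ordinator
$H^+=\overline\xi\circ L^{-1}$. It is unkilled by \ref{A1}. We denote its drifts
by $d_i^+$, and mark its rate matrix $Q^+=(q^+_{i,j})$, its L\'evy system and its
passage times with a plus sign. For $\theta>0$,
\begin{equation}\label{eq:Phi}
\begin{gathered}
\E^{0,i}\big[e^{-\theta H^+_s};J^+_s=j\big]=\big(e^{-s\Phi(\theta)}\big)_{i,j},\\
\Phi(\theta)_{i,j}=\theta d_i^+\one_{\{i=j\}}
+\theta\int_0^\infty e^{-\theta y}\,\bPi^+_{i,j}(y)\,\dd y-q^+_{i,j}.
\end{gathered}
\end{equation}
As $H^+_s\to\infty$, we have $e^{-s\Phi(\theta)}\to0$. So $\Phi(\theta)$ is
invertible, with inverse $\int_0^\infty e^{-s\Phi(\theta)}\,\dd s$.

The two MAPs have the same overshoots. Indeed, by \ref{A0} and the strong Markov
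property, $L$ grows immediately after $T_t$, so $L^{-1}(L_{T_t})=T_t$. Moreover
$H^+_u\le t$ for $u<L_{T_t}$ and $H^+_u>t$ for $u>L_{T_t}$. Thus
$T_t^+=L_{T_t}$ and
\begin{equation}\label{eq:same}
Z_t=\big(H^+_{T^+_t}-t,\,J^+_{T^+_t}\big)\quad\text{almost surely.}
\end{equation}
In particular $(H^+,J^+)$ satisfies \ref{A0} and \ref{A1}. It satisfies \ref{A2}
as well.

\begin{lemma}\label{lem:irr}
$J^+$ is irreducible.
\end{lemma}
\begin{proof}
Under $\PP^{0,i}$ the chain $J$ reaches a given phase $j$ at a finite time
$\sigma$. By \ref{A0}, $\PP(\xi^{(j)}_s>0)>0$ for some $s$. Adding independent
increments, we see that $\xi^{(j)}$ exceeds any given level at a suitable fixed
time with positive probability. The holding time in $j$ is exponential and
independent of the L\'evy piece. So with positive probability $\xi$ rises above
$\overline\xi_\sigma+1$ before $J$ leaves $j$. On this event some integer level
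is first passed in phase $j$, and $J^+$ visits $j$ by \eqref{eq:same}.
\end{proof}

Conversely, $J$ is irreducible if its time change $J^+$ is. Hence
\ref{A0}--\ref{A2} are equivalent to the standing assumptions of
\cite[Section 3]{DT}. We write $\pi^+$ for the stationary distribution of $J^+$,
viewed as a row vector.

\section{Stability analysis of overshoots}\label{sec:stab}
We begin with the invariant measure. Define $\chi$ on $\cX$ by
\begin{equation}\label{eq:chi}
\chi(\dd y,\{j\})=\pi^+(j)\,d_j^+\,\delta_0(\dd y)
+\one_{(0,\infty)}(y)\sum_{i}\pi^+(i)\,\bPi^+_{i,j}(y)\,\dd y .
\end{equation}
By Fubini's theorem and the compensation formula, its total mass is
$m=\E^{0,\pi^+}[H_1^+]$.

\begin{proposition}\label{prop:inv}
$\chi P_t=\chi$ for all $t\ge0$.
\end{proposition}
\begin{proof}
For a measure $\nu$ on $\cX$ let $\hat\nu(\theta)$ be the row vector with entries
$\int e^{-\theta x}\nu(\dd x,\{j\})$. Let $U^\nu$ be the expected occupation
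measure of $(H^+,J^+)$ under $\PP^\nu$. Its transform is
$\hat\nu(\theta)\Phi(\theta)^{-1}$, so a locally finite $U^\nu$ with finite
transform determines $\nu$. Since $H^+\le t$ before $T_t^+$ and $H^+>t$
afterwards, the strong Markov property and \eqref{eq:same} give
\begin{equation}\label{eq:occ}
U^{\nu P_t}(B\times\{j\})=U^\nu\big(((t+B)\cap(t,\infty))\times\{j\}\big),
\qquad B\subset\R_+\text{ Borel}.
\end{equation}
By \eqref{eq:Phi} and $\pi^+Q^+=0$ we have
$\pi^+\Phi(\theta)=\theta\hat\chi(\theta)$. So $U^\chi$ has transform
$\pi^+/\theta$, that is, $U^\chi=\Leb|_{\R_+}\otimes\pi^+$. Now \eqref{eq:occ}
gives $U^{\chi P_t}=U^\chi$, and therefore $\chi P_t=\chi$.
\end{proof}

\begin{remark}
Although we do not need it, \eqref{eq:occ} also shows that every
$\sigma$-finite invariant measure $\nu$ is a multiple of $\chi$
\cite[Theorem 3.10]{DT}. Take $f>0$ with $\nu(f)<\infty$ and put
$g=\int_0^\infty e^{-t}P_tf\,\dd t$. Then $\nu(g)=\nu(f)$ and
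$g(x,i)\ge e^{-x}g(0,i)$, so $\hat\nu(1)$ is finite. Thus $U^\nu$ is locally
finite, and by \eqref{eq:occ} it equals $\Leb|_{\R_+}\otimes c$ for a row vector
$c$. Letting $\theta\downarrow0$ in $c\,\Phi(\theta)=\theta\hat\nu(\theta)\ge0$
gives $cQ^+\le0$. The entries of $cQ^+$ sum to zero, so $cQ^+=0$ and $c$ is a
multiple of $\pi^+$.
\end{remark}

For the rest of this section we assume $m<\infty$ and put $\rho=\chi/m$. A
\emph{weight} is a continuous nondecreasing function $w$ on $\R$ with $w=1$ on
$(-\infty,0]$ and $w(x+y)\le w(x)w(y)$. The two main examples are
$e^{\lambda x^+}$ and $(1+x^+)^{\lambda-1}$. Stationarity alone bounds the
weighted moments of overshoots uniformly in the level.

\begin{lemma}\label{lem:mom}
If $w$ is a weight with $\rho(w)<\infty$, then
$C_w=\sup_{t\ge0}\max_i\E^{0,i}[w(\cO_t)]$ is finite. Consequently
$P_tw(x,i)\le C_w$ for $x\le t$, while $P_tw(x,i)=w(x-t)$ for $x>t$.
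\end{lemma}
\begin{proof}
The map $t\mapsto t+\cO_t=\overline\xi_{T_t}$ is nondecreasing. So for
$x\in[0,1]$ we have $\cO_t\le1+\cO_{t+1-x}$, and \eqref{eq:shift} gives
$\E^{0,i}[w(\cO_t)]\le w(1)P_{t+1}w(x,i)$. Integrating against $\rho$ yields
\[
\rho([0,1]\times\{i\})\,\E^{0,i}[w(\cO_t)]\le w(1)\rho(w).
\]
The first factor is positive, because upward regularity of $H^+$ forces
$d_i^+>0$ or $\Pi^+_{i,i}\neq0$. The last claim follows from \eqref{eq:shift}.
\end{proof}

Total variation convergence requires some smoothness. We call a MAP $(X,K)$
\emph{spread out} if the law of $X_\ee$ under $\PP^{0,i}$ is not singular for
some $i$.
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} One of $(\xi,J)$ and $(H^+,J^+)$ is spread out.
\end{enumerate}
Under \ref{A3} we write $(X,K)$ for such a MAP. Whichever of the two it is, it
satisfies \ref{A0}--\ref{A2} and has overshoot process $Z$.

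\begin{lemma}\label{lem:suff}
Assumption \ref{A3} holds if $b_i\ne0$ or $d_i^+>0$ for some $i$, or if one of
the measures $\Pi_{i,j}$, $\Pi^+_{i,j}$ is not singular.
\end{lemma}
\begin{proof}
Start in phase $i$. If $b_i\neq0$, then given $\ee$ and the event that $J$ has
not moved by time $\ee$, the variable $\xi_\ee$ has an independent Gaussian
summand. If $d_i^+>0$, then $H^+$ grows at least at speed $d_i^+$ until $J^+$
moves, and during this period it spends time at most $\Leb(B)/d_i^+$ in a Borel
set $B$. If $\Pi_{i,j}$ is not singular, choose a finite absolutely continuous
measure $0\ne\Lambda\le\Pi_{i,j}$ and mark the jumps it accounts for. With
positive probability a marked jump occurs before $\ee$. Given this, the first
marked jump has law $\Lambda/\Lambda(\R)$ and is independent of the rest of
$\xi_\ee$. The same argument applies to $\Pi^+_{i,j}$. In each case the law of
$\xi_\ee$ or $H^+_\ee$ dominates a nonzero absolutely continuous measure.
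\end{proof}

Each smoothness condition in \cite[Proposition 3.16 and Lemma 4.7]{DT} requires a
positive ladder drift or a jump measure that dominates $\Leb$, in the sense of
absolute continuity, on some interval. So each of them implies \ref{A3}.

\begin{lemma}\label{lem:halfline}
Assume \ref{A3} and put $\mu_{i,j}=\PP^{0,i}(X_\ee\in\cdot\,,K_\ee=j)$. There is
$a>0$ such that $\Leb|_{[a,\infty)}\ll\mu_{i,j}$ for all $i,j$.
\end{lemma}
\begin{proof}
By irreducibility no $\mu_{i,j}$ vanishes. The law of the sum of two independent
copies of $\ee$ is absolutely continuous with respect to that of $\ee$, so the
Markov property gives $\mu_{i,k}*\mu_{k,j}\ll\mu_{i,j}$. Let $S_{i,j}$ be the
support of $\mu_{i,j}$, and let $A_{i,j}\subset S_{i,j}$ be the largest open set
on which $\Leb\ll\mu_{i,j}$. For an open set $A$ and a finite measure $\mu$, the
convolution $\Leb|_A*\mu$ has density $y\mapsto\mu(y-A)$, which is positive on
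$A+\operatorname{supp}\mu$. Hence
\begin{equation}\label{eq:sums}
A_{i,k}+S_{k,j}\subset A_{i,j},\qquad S_{i,k}+A_{k,j}\subset A_{i,j}.
\end{equation}
Some $\mu_{k,l}$ is not singular. Since $\mu_{k,l}*\mu_{l,k}\ll\mu_{k,k}$,
neither is $\mu_{k,k}$. So $\mu_{k,k}(\dd x)\ge g(x)\,\dd x$ for a bounded
$g\ge0$ with positive integral. The function $g*g$ is continuous and not
identically zero, so $A_{k,k}\ne\emptyset$. By \ref{A0}, under $\PP^{0,k}$ the
process $X$ spends positive time in $(0,\infty)$ before $K$ moves, so $S_{k,k}$
contains a positive point. By \eqref{eq:sums}, $A_{k,k}$ then contains an
interval $(u,v)$ with $0<u<v$, and with it all intervals $(\ell u,\ell v)$,
$\ell=1,2,\dots$. These cover a half-line. Finally,
$A_{i,j}\supset S_{i,k}+A_{k,k}+S_{k,j}$.
\end{proof}

We come to the main step. For $t\in\R$ put
\[
D(t)=\max_i\TV{\PP^{0,i}(Z_t\in\cdot)-\rho}\le2 .
\]
Since $\rho P_s=\rho$ and $P_s$ contracts the total variation norm, $D$ is
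nonincreasing. By \eqref{eq:shift},
\begin{equation}\label{eq:Dx}
\TV{\PP^{x,j}(Z_t\in\cdot)-\rho}\le D(t-x),\qquad x,t\in\R .
\end{equation}

\begin{proposition}\label{prop:key}
Assume \ref{A3}. There are $r>0$ and measures $\nu_1,\dots,\nu_n$ on
$\R\times[n]$, each of mass less than one, such that
\begin{equation}\label{eq:key}
D(t)\le\max_i\int D(t-x)\,\nu_i(\dd x,\dd j),\qquad t\ge r .
\end{equation}
Moreover $\nu_i(w)<\infty$ for every weight $w$ with $\rho(w)<\infty$.
\end{proposition}
\begin{proof}
Let $\mu_i$ be the law of $(X_\ee,K_\ee)$ under $\PP^{0,i}$. Let $\tilde\rho$ be
obtained from $\rho$ by adding to the first coordinate an independent variable
that is uniform on $[a,a+1]$. By Lemma~\ref{lem:halfline}, $\tilde\rho$ has a
density $\varphi_i$ with respect to $\mu_i$. Dominated convergence, with bound
$\varphi_i$, gives
\[
\frac{\TV{\mu_i-\varepsilon\tilde\rho}-1}{\varepsilon}
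=\int\frac{|1-\varepsilon\varphi_i|-1}{\varepsilon}\,\dd\mu_i
\longrightarrow-\int\varphi_i\,\dd\mu_i=-1\qquad(\varepsilon\downarrow0).
\]
Fix $\varepsilon>0$ with $\TV{\mu_i-\varepsilon\tilde\rho}<1$ for all $i$. Let
$\tau$ be the minimum of $\ee$ and the first passage time of $X$ above $r$, and
let $\mu_i^r$ be the law of $(X_\tau,K_\tau)$ under $\PP^{0,i}$. Then
$\TV{\mu_i^r-\mu_i}\le2\PP^{0,i}(\tau<\ee)\to0$ as $r\to\infty$. So we can fix
$r\ge a+1$ such that each
\[
\nu_i=|\mu_i^r-\varepsilon\tilde\rho|
\]
has mass less than one.

Let $t\ge r$, $|f|\le1$ and $h(x,j)=\E^{x,j}[f(Z_t)]-\rho(f)$. The time $\tau$
does not exceed the first passage time of $X$ above $t$, so the strong Markov
property gives $h(0,i)=\mu_i^r(h)$. By \eqref{eq:shift} and stationarity,
\[
\tilde\rho(h)=\int_a^{a+1}\big(\rho(P_{t-u}f)-\rho(f)\big)\,\dd u=0 .
\]
Hence $h(0,i)=(\mu_i^r-\varepsilon\tilde\rho)(h)$. Since $|h(x,j)|\le D(t-x)$ by
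\eqref{eq:Dx}, taking the supremum over $f$ and $i$ proves \eqref{eq:key}.
Finally, $X_\tau\le r+\cO_r$, so Lemma~\ref{lem:mom} gives
\[
\nu_i(w)\le\mu_i^r(w)+\varepsilon\tilde\rho(w)
\le w(r)C_w+\varepsilon w(a+1)\rho(w)<\infty.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:erg}
Assume $m<\infty$ and \ref{A3}. Then $\TV{P_t(z,\cdot)-\rho}\to0$ as
$t\to\infty$, for every $z\in\cX$. In particular, $\rho$ is the only stationary
distribution.
\end{theorem}
\begin{proof}
Let $t\to\infty$ in \eqref{eq:key}. By dominated convergence, the limit
$D(\infty)$ satisfies $D(\infty)\le D(\infty)\max_i\nu_i(1)$. So $D(\infty)=0$,
and \eqref{eq:Dx} gives the claim.
\end{proof}

\begin{remark}
Assumption \ref{A3} is necessary. Write $U^z(B)$ for the expected time that $H^+$
spends in $B$ under $\PP^z$. For Borel sets $B\subset(0,1)$ this is bounded
uniformly in $z$ and $B$, and $U^{0,i}(t+B)=\E^{0,i}[U^{Z_t}(B)]$ by
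\eqref{eq:occ}. If $Z_t$ converges to $\rho$ in total variation, then
$U^{0,i}(t+B)\to\Leb(B)/m$ uniformly in $B$. So $U^{0,i}$ is not singular, and it
has the same null sets as the law of $H^+_\ee$.
\end{remark}

Next we turn to rates. By \eqref{eq:chi} and Fubini's theorem, the conditions
\begin{equation}\label{eq:EP}
(\mathrm E_\lambda)\quad\int_1^\infty e^{\lambda y}\,\Pi^+(\dd y)<\infty,
\qquad\qquad
(\mathrm P_\lambda)\quad\int_1^\infty y^{\lambda}\,\Pi^+(\dd y)<\infty
\end{equation}
say that $\rho(w)<\infty$ for $w(x)=e^{\lambda x^+}$, $\lambda>0$, and for
$w(x)=(1+x^+)^{\lambda-1}$, $\lambda>1$, respectively. They are the moment
assumptions of \cite[Theorem 3.21]{DT}, because a subordinator has one of these
moments exactly when its L\'evy measure has it on $(1,\infty)$
\cite[Theorem 25.3]{Sato}.

\begin{theorem}\label{thm:rates}
Assume $m<\infty$ and \ref{A3}. For every weight $w$ with $\rho(w)<\infty$ there
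are $C<\infty$ and $\delta\in(0,1]$ such that
\begin{equation}\label{eq:rate}
\TV{P_t((x,i),\cdot)-\rho}\le C\,\frac{w(x)}{w(\delta t)},
\qquad(x,i)\in\cX,\ t\ge0 .
\end{equation}
Moreover, the following bounds hold with suitable constants $C,\kappa>0$.
\begin{enumerate}[label=(\roman*)]
\item Under $(\mathrm E_\lambda)$, with $V_\lambda(x)=e^{\lambda x^+}$, we have
$\lVert P_t((x,i),\cdot)-\rho\rVert_{V_\lambda}\le CV_\lambda(x)e^{-\kappa t}$.
\item Under $(\mathrm P_\lambda)$ with $\lambda>1$, we have
$\TV{P_t((x,i),\cdot)-\rho}\le C(1+x)^{\lambda-1}(1+t)^{1-\lambda}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $w_\delta(x)=w(\delta x)$. By dominated convergence we can choose
$\delta\in(0,1]$ with $c=\max_i\nu_i(w_\delta)<1$. Let
$M_u=\sup_{t\le u}w_\delta(t)D(t)$, which is finite. As $D$ is nonincreasing, for
$t\le u$ and $x\in\R$ we have
\[
w_\delta(t)D(t-x)\le w_\delta(x)\,w_\delta(t-x^+)D(t-x^+)\le w_\delta(x)M_u .
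\]
So \eqref{eq:key} gives $w_\delta(t)D(t)\le cM_u$ for $r\le t\le u$. Hence
$M_u\le\max\{2w(r),cM_u\}$, and therefore $M_u\le2w(r)$ for all $u$. It follows
that
\[
D(t-x)\le\frac{2w(r)}{w_\delta(t-x)}\le\frac{2w(r)\,w(x)}{w_\delta(t)} .
\]
With \eqref{eq:Dx} this proves \eqref{eq:rate}, of which (ii) is a special case.

For (i) write $V=V_\lambda$. Lemma~\ref{lem:mom} gives
$P_tV\le C_V+e^{-\lambda t}V$. Hence, for $z\in\cX$,
\begin{align*}
\lVert P_{2t}(z,\cdot)-\rho\rVert_V
&\le|P_t(z,\cdot)-\rho|(P_tV)\\
&\le C_V\TV{P_t(z,\cdot)-\rho}+e^{-\lambda t}\big(C_V+V(z)+\rho(V)\big).
\end{align*}
By \eqref{eq:rate} with $w=V$, this gives (i) with $\kappa=\delta\lambda/2$.
\end{proof}

\begin{remark}
The bounds in \cite[Theorem 3.21]{DT} are phrased in terms of
$\mathcal R_\alpha=\int_0^\infty\alpha e^{-\alpha t}P_t\,\dd t$. Since
$\cO_t\ge(x-t)^+$ under $\PP^{x,i}$, Lemma~\ref{lem:mom} gives
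$\frac{\alpha}{\alpha+\lambda}V_\lambda\le\mathcal R_\alpha V_\lambda
\le(C_{V_\lambda}+1)V_\lambda$. So in (i) we may replace $V_\lambda$ by
$\mathcal R_\alpha V_\lambda$ on both sides, for any $\alpha>0$. The polynomial
bound there has a prefactor $\mathcal R_\lambda\tilde V_\lambda$ with
$\tilde V_\lambda(x)\ge1\vee x^\lambda$. As $1+\cO_t\ge(1+x)/(1+t)$, this
prefactor is at least a constant times $(1+x)^\lambda$, so (ii) implies that
bound.
\end{remark}

For an initial law $\eta$ on $\cX$, the $\beta$-mixing coefficient $\beta(\eta,t)$
is the supremum over $s\ge0$ of $\sup_A|\mathbf P(A)-\mathbf Q(A)|$. Here
$\mathbf P$ is the joint law of $(Z_u)_{u\le s}$ and $(Z_u)_{u\ge s+t}$ under
$\PP^\eta$, and $\mathbf Q$ is the product of its two marginals. Given the past,
the future has the law of $Z$ started from $P_t(Z_s,\cdot)$. This gives the
standard formula \cite{Davydov}
\begin{equation}\label{eq:beta}
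\beta(\eta,t)=\frac12\sup_{s\ge0}\E^\eta\big[\TV{P_t(Z_s,\cdot)-\eta P_{s+t}}\big].
\end{equation}

\begin{theorem}\label{thm:mix}
Assume $m<\infty$ and \ref{A3}. Let $w$ be a weight with $\rho(w)<\infty$, and
let $C,\delta$ be as in \eqref{eq:rate}. Then for every initial law $\eta$,
\[
\beta(\eta,t)\le C\,\frac{C_w+\eta(w)}{w(\delta t)},\qquad t\ge0 .
\]
In particular, $\beta(\eta,t)=O(e^{-\delta\lambda t})$ under
$(\mathrm E_\lambda)$ if $\eta$ has an exponential moment of order $\lambda$, and
$\beta(\eta,t)=O(t^{1-\lambda})$ under $(\mathrm P_\lambda)$, $\lambda>1$, if
$\eta$ has a moment of order $\lambda-1$. Both cases include $\eta=\rho$.
\end{theorem}
\begin{proof}
We have $\eta P_{s+t}=\E^\eta[P_t(Z_s,\cdot)]$. So the triangle inequality bounds
\eqref{eq:beta} by $\sup_s\E^\eta[\TV{P_t(Z_s,\cdot)-\rho}]$. Now apply
\eqref{eq:rate}, and note that $\E^\eta[w(\cO_s)]\le C_w+\eta(w)$ by
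Lemma~\ref{lem:mom}.
\end{proof}

\section{Moment conditions on the parent MAP}\label{sec:moments}
Lemma~\ref{lem:suff} already expresses smoothness in terms of $(\xi,J)$. It
remains to do the same for \eqref{eq:EP}. An upper bound on $\bPi^+$ is enough,
so the exact \'equations amicales of \cite{Vigon,DT} are not needed. We obtain
the bound by applying \eqref{eq:comp} to both MAPs. Put
\[
G_i(B)=\E^{0,i}\Big[\int_0^{T_1}\one_B(\xi_s)\,\dd s\Big].
\]

\begin{lemma}\label{lem:green}
We have $\sup_xG_i([x,x+1])<\infty$. If $\xi_s\to\infty$ almost surely, then
$G_i$ is finite.
\end{lemma}
\begin{proof}
We work under $\PP^{0,i}$. Let $\sigma_0=0$ and
$\sigma_{k+1}=\inf\{s\ge\sigma_k+1:J_s=i\}$. Then $S_k=\xi_{\sigma_k}$ is a random
walk. Its steps are not almost surely zero, because $J$ may stay in $i$ during
$[0,1]$ and $\xi^{(i)}$ is not the zero process. The expected occupation measure
$\Gamma$ of $\xi$ on $[0,\sigma_1)$ has mass $\E^{0,i}[\sigma_1]<\infty$. If
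$\sigma_k<T_1$, then $S_0,\dots,S_k\le1$. Hence
\[
G_i\le W*\Gamma,\qquad
W=\sum_{k\ge0}\PP^{0,i}\big(S_k\in\cdot\,,\ S_0,\dots,S_k\le1\big).
\]
Splitting $(S_0,\dots,S_k)$ at the first time it attains its maximum gives
$W=W^\uparrow|_{[0,1]}*W^\downarrow$. Here $W^\uparrow$ is the renewal measure of
the strict ascending ladder heights of $S$, and
\[
W^\downarrow=\sum_{k\ge0}\PP^{0,i}\big(S_k\in\cdot\,,\ S_0,\dots,S_k\le0\big)
=\sum_{k\ge0}\PP^{0,i}\big(S_k\in\cdot\,,\ S_k\le S_0,\dots,S_k\big).
\]
The second equality follows by reversing the order of the first $k$ steps. It
shows that $W^\downarrow$ is the renewal measure of the weak descending ladder
heights. Both ladder sequences are possibly terminating renewal processes, and
neither stays at $0$ forever. So $W^\uparrow([0,1])$ and $W^\downarrow([-1,0])$
are finite, and stopping at the first entry into $[x,x+1]$ gives
$W^\downarrow([x,x+1])\le W^\downarrow([-1,0])$. This proves the first claim. If
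$\xi_s\to\infty$, then $S_k\to\infty$. In this case the descending ladder
sequence terminates and $W^\downarrow$ is finite.
\end{proof}

\begin{proposition}\label{prop:tails}
There is $C<\infty$ such that $\bPi^+(y+2)\le C\int_y^\infty\bPi(u)\,\dd u$ for
all $y>0$. If $\xi_s\to\infty$ almost surely, then $C$ can be chosen such that
also $\bPi^+(y+2)\le C\,\bPi(y)$.
\end{proposition}
\begin{proof}
Let $c_i>0$ be the expected time that $J^+$ spends in $i$ before $T_1^+$ under
$\PP^{0,i}$. Apply \eqref{eq:comp} first to $(H^+,J^+)$, using $H^+\ge0$, and then
to $(\xi,J)$. This gives
\[
c_i\,\bPi^+_{i,\bullet}(y+2)\le\PP^{0,i}(\cO_1>y+1)
\le\int_{(-\infty,1]}\bPi(y+2-x)\,G_i(\dd x).
\]
By Lemma~\ref{lem:green}, the integral is at most a constant times
$\sum_{k\ge1}\bPi(y+k)\le\int_y^\infty\bPi(u)\,\dd u$. It is also at most
$G_i(\R)\bPi(y)$. Summing over $i$ proves both claims.
\end{proof}

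\begin{corollary}\label{cor:moments}
Let $\lambda>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\int_1^\infty e^{\lambda y}\,\Pi(\dd y)<\infty$, then
$(\mathrm E_\lambda)$ holds.
\item If $\int_1^\infty y^{\lambda}\,\Pi(\dd y)<\infty$ and $\xi_s\to\infty$
almost surely, or if $\int_1^\infty y^{\lambda+1}\,\Pi(\dd y)<\infty$, then
$(\mathrm P_\lambda)$ holds.
\end{enumerate}
\end{corollary}
\begin{proof}
Integrate the bounds of Proposition~\ref{prop:tails} over $y\in(1,\infty)$
against $e^{\lambda y}\,\dd y$ or $y^{\lambda-1}\,\dd y$, and use Fubini's theorem.
\end{proof}

This completes the proof of the theorem in the introduction.

\section{An example on the exponential rate}\label{sec:example}
Under $(\mathrm E_\lambda)$, \cite[Theorem 3.21(i)]{DT} also states a total
variation bound of order $e^{-\alpha(\lambda-\varepsilon)t/(\alpha+\lambda)}$ for
all $\alpha>0$ and $\varepsilon\in(0,\lambda)$. From it,
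\cite[Theorem 3.23(i)]{DT} deduces a mixing bound of order
$e^{-\lambda t/(1+\delta)}$ for all $\delta\in(0,1)$. For bounded jumps both would
imply decay faster than any exponential. But, as in classical renewal theory,
complex zeros of the Laplace exponent limit the rate.

By the intermediate value theorem there is $\gamma>0$ with
$2\gamma(e^\gamma-1)=\gamma^2+4\pi^2$. Take $n=1$, and let $\xi$ be the
subordinator with drift $d=1/(2\gamma)$ and L\'evy measure $\Leb|_{[0,1]}$. It is
its own ladder height process and is not lattice. It satisfies
\ref{A0}--\ref{A3}, the conditions of \cite{DT}, and $(\mathrm E_\lambda)$ for
every $\lambda>0$.

\begin{proposition}
For this process and all $x\in[0,1]$, $t\ge0$,
\[
\TV{P_t(x,\cdot)-\rho}\ge e^{-\gamma(t+1)},\qquad
\beta(\rho,t)\ge\tfrac12e^{-\gamma(t+1)} .
\]
\end{proposition}
\begin{proof}
Put $z=\gamma+2\pi\mathrm i$. Then $e^z-1=e^\gamma-1=d|z|^2$, so
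\[
dz+\int_0^1(e^{zy}-1)\,\mathrm dy=dz+\frac{e^z-1}{z}-1=d(z+\bar z)-1=0 .
\]
Hence $(e^{z\xi_s})_{s\ge0}$ is a martingale. Optional stopping at $T_t\le t/d$
shows that $f(x)=e^{zx}$ satisfies $P_tf=e^{-zt}f$. By stationarity,
$\rho(f)=0$. The measures $\rho$ and $P_t(x,\cdot)$ are carried by $[0,1]$, where
$1\le|f|\le e^\gamma$. Therefore
\[
e^{-\gamma t}\le|P_tf(x)-\rho(f)|\le e^\gamma\,\TV{P_t(x,\cdot)-\rho}.
\]
The second bound follows from \eqref{eq:beta}.
\end{proof}

The first bound contradicts the stated total variation exponent for
$\alpha=\lambda=4\gamma$ and $\varepsilon=\gamma$. The second contradicts the
stated mixing exponent for $\lambda=2\gamma$. So the rates in
Theorems~\ref{thm:rates} and \ref{thm:mix} cannot in general be taken close to
$\lambda$.

\end{document}
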